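\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\sym}{\mathbb{S}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\overline{\mathcal{M}}}

\title{Cusp form motives and colliding points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

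\begin{abstract}
Petersen, extending work of Consani and Faber, proved that the alternating part of the cohomology of the stack of stable $n$-pointed genus one curves with level $m$ structure is the parabolic cohomology attached to cusp forms of weight $n+1$. We give a short proof. Letting marked points collide shows that the boundary has no alternating cohomology in degree $n$ or above, and the theorem then follows from Poincar\'e duality. The argument uses no operads, symmetric functions or weight filtrations, and the level structures at the boundary need not be classified.
\end{abstract}

\maketitle

\section{Introduction}

The Galois representations that Deligne \cite{Del69} attached to cusp forms live in the parabolic cohomology of a modular curve. Scholl \cite{Sch90} realized this cohomology by a Chow motive, cut out of a desingularized Kuga--Sato variety, and Manin \cite{Man06} asked whether a moduli space of pointed stable curves could serve the same purpose. That it can was shown by Consani and Faber \cite{CF06} in level one and by Petersen \cite{Pet12} in every level. Petersen's space is the stack $\MM_{1,n}(m)$ of stable $n$-pointed curves of genus one with a connected admissible $(\Z/m\Z)^2$-cover, unramified away from the nodes. His main theorem says that for $n>1$ the alternating representation of $\sym_n$ occurs in its cohomology only in degree $n$, and that
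\[ H^n(\MM_{1,n}(m))[\sgn]\cong H^1_!(\M_{1,1}(m),\Sym^{n-1}R^1\pi_*\Q). \]
Here $\pi$ is the universal elliptic curve and $H^1_!$ is the image of $H^1_c$ in $H^1$.

In both \cite{CF06} and \cite{Pet12} most of the work goes into the boundary. Its equivariant Euler characteristic is expressed through plethysms of symmetric functions, by Getzler's semiclassical approximation and a cyclic variant of it. An inductive study of the $\sym_k$-modules $H^i(\M_{0,k})$, which rests on their Hodge theory, shows that the alternating part has weight zero. In higher level one must also determine the covers of a cycle of rational curves, with different answers for $m\le2$ and $m\ge3$. A comparison of weights finally leads from Euler characteristics back to cohomology groups. Brown and Fonseca \cite[Section 10]{BF25} have since proved a relative version in level one, drawing on the computations of \cite{CF06}.

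We show that much less is needed. By Poincar\'e duality it is enough to know that the boundary has no alternating cohomology in degrees $\ge n$. This can be checked one stratum at a time, so there is no sum over graphs. Moreover, alternating cohomology does not change when marked points are allowed to collide. The moduli of $k$ points on an elliptic curve $E$, on a rational component with two nodes, or on a rational tail may therefore be replaced by
\[ E^k/E,\qquad \Gm^k/\Gm,\qquad \p^{k-2} \]
respectively. The first two are handled by a single application of the K\"unneth formula, and the third has no alternating cohomology. About the covers of a cycle of rational curves we use only that there are finitely many.

The observation about collisions is due to Consani and Faber \cite[Section 2]{CF06}. They and Petersen apply it to the interior; we apply it to the boundary too. The division of the boundary into necklaces and curves with tails is also theirs, and our way of splitting off a tail is Petersen's. The two vanishing statements we prove in genus zero could be deduced from \cite[Section 3]{CF06}, and the two genus zero models above are the starting points of constructions of Losev--Manin \cite{LM00} and Kapranov \cite{Kap93}. Tori play a similar part at the cusps in \cite{Sch90}. No result of \cite{CF06} or \cite{Pet12} is assumed below.

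Section 2 recalls the moduli stack. Section 3 treats the interior and the two kinds of boundary strata, and Section 4 deduces the theorem and its consequence for motives.

\section{Background}

\subsection{Level structures on nodal curves}

Fix $m\ge1$, invertible in all fields considered, and put $G=(\Z/m\Z)^2$.

\begin{defn}
Let $C$ be a connected projective nodal curve of arithmetic genus one over an algebraically closed field. A \emph{level structure} on $C$ is a connected admissible $G$-cover $P\to C$ which is a $G$-torsor over the whole smooth locus of $C$. We write $L(C)$ for the set of isomorphism classes of level structures on $C$.
\end{defn}

Admissibility means that $P$ is a nodal curve with $P/G=C$, and that each point over a node of $C$ is a node whose stabilizer acts on the two branches by mutually inverse faithful characters. In particular the two branches have the same ramification index. Note that no marked points enter the definition.

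For $n\ge1$ let $\MM_{1,n}(m)$ be the stack of stable $n$-pointed genus one curves with a level structure, and $\M_{1,n}(m)$ the open substack where the curve is smooth. As in \cite{Pet12}, we do not rigidify. The stack $\MM_{1,n}(m)$ is open and closed in the stack of balanced twisted stable maps to $BG$ \cite[Section 4]{ACV03}, and the general theory of such maps gives the following.

\begin{thm}[{\cite[Theorem 1.4.1]{AV02}, \cite[Theorem 3.0.2]{ACV03}}]\label{acv}
The stack $\MM_{1,n}(m)$ is a smooth and proper Deligne--Mumford stack over $\Z[1/m]$, of pure relative dimension $n$. Its coarse space is finite over that of $\MM_{1,n}$.
\end{thm}

\begin{prop}\label{divisible}
The set $L(C)$ is finite, and any divisible subgroup of $\Aut(C)$ acts trivially on it.
\end{prop}

\begin{proof}
Choose markings $x$ that make $C$ stable. The orbits of the finite group $\Aut(C,x)$ on $L(C)$ form a fiber of the finite map in Theorem \ref{acv}, so $L(C)$ is finite. A divisible group has no nontrivial finite quotient.
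\end{proof}

\section{Alternating cohomology of the strata}

\begin{rem}\label{conventions}
We work over a field $K$. Cohomology is either Betti cohomology with its mixed Hodge structure, when $K=\C$, or $\ell$-adic cohomology over $\overline K$ with its Galois action, for $\ell$ invertible in $K$. The coefficients are written $\Q$ in both cases. A \emph{point} of a stack is an isomorphism class of $\overline K$-points.

Our stacks are separated Deligne--Mumford stacks of finite type. They have the same cohomology as their coarse spaces, and the smooth ones satisfy Poincar\'e duality. We use two standard facts about coarse spaces. A morphism with reduced source is determined by its effect on points, so equivariance can be checked on points. A finite morphism which is bijective on points is a universal homeomorphism, so it induces an isomorphism on $H^\bullet_c$.
\end{rem}

If a group of permutations acts on a vector space or sheaf $M$, then $M[\sgn]$ denotes the summand on which it acts by the sign character. Taking this summand is exact, and Poincar\'e duality restricts to a duality between such summands. From now on $n>1$.

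\subsection{Colliding points}

\begin{prop}\label{collide}
Let $\sym_k$ act on a smooth stack $X$, and let $U$ be an invariant open substack. Suppose that each point outside $U$ is fixed by some transposition. Then the natural maps
\[ H^\bullet_c(U)[\sgn]\to H^\bullet_c(X)[\sgn],\qquad H^\bullet(X)[\sgn]\to H^\bullet(U)[\sgn] \]
are isomorphisms.
\end{prop}

\begin{proof}
Let $Z$ be the coarse space of $X\setminus U$ and $q\colon Z\to Z/\sym_k$ the quotient map. A stalk of $(q_*\Q)[\sgn]$ is the space of alternating functions on an orbit. Such a function vanishes at any point fixed by a transposition, so this sheaf is zero. As $q$ is finite, $H^\bullet_c(Z)[\sgn]=0$. The long exact sequence with compact supports shows that the first map is an isomorphism, and the second map is its Poincar\'e dual.
\end{proof}

For a commutative algebraic group $A$, let $A^k/A$ be the quotient of $A^k$ by diagonal translations, with $\sym_k$ permuting the coordinates $x_1,\dots,x_k$. The differences $x_j-x_1$ identify it with $A^{k-1}$.

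\begin{prop}\label{group}
Let $A$ be an elliptic curve or $\Gm$, and let $k\ge1$. Then
\[ H^i(A^k/A)[\sgn]=0\ \text{ for } i<k-1,\qquad H^i_c(A^k/A)[\sgn]=0\ \text{ for } i>k-1, \]
and there is a natural isomorphism $H^{k-1}(A^k/A)[\sgn]\cong\Sym^{k-1}H^1(A)$.
\end{prop}

\begin{proof}
The projection $A^k\to A^k/A$ is equivariant and has a section, so pullback embeds $H^\bullet(A^k/A)[\sgn]$ in $H^\bullet(A^k)[\sgn]$. The latter is spanned by the antisymmetrizations of tensors of homogeneous classes in $H^\bullet(A)^{\otimes k}$. A tensor with two factors equal to $1$ is fixed by a transposition, so its antisymmetrization is zero. This proves the first vanishing, and the second is its Poincar\'e dual.

In degree $k-1$ only tensors with one factor $1$ and all other factors of degree one can contribute. An alternating class is then determined by its component in $1\otimes H^1(A)^{\otimes(k-1)}$, which can be any $\sym_{k-1}$-alternating class. Since odd classes anticommute, these are the symmetric tensors. Thus $H^{k-1}(A^k)[\sgn]\cong\Sym^{k-1}H^1(A)$.

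It remains to see that all these classes come from $A^k/A$. The symmetric tensors are spanned by the powers $a^{\otimes(k-1)}$ with $a\in H^1(A)$. With $a_j=x_j^*a$, the alternating class corresponding to such a power is
\[ \sum_{j=1}^k(-1)^{j-1}a_1\cdots\widehat{a_j}\cdots a_k=(a_2-a_1)(a_3-a_1)\cdots(a_k-a_1). \]
The group law pulls $a$ back to $a\otimes1+1\otimes a$. So $a_j-a_1=(x_j-x_1)^*a$, and each factor comes from $A^k/A$.
\end{proof}

For an elliptic curve this is \cite[Proposition 1]{CF06}, with a different proof. Symmetric powers are cut out in a similar way in the theory of the elliptic polylogarithm \cite{BL94}.

\subsection{The interior}

Let $\pi\colon\E\to\M_{1,1}(m)$ be the universal elliptic curve, and put $\V_{n-1}=\Sym^{n-1}R^1\pi_*\Q$.

\begin{prop}\label{interior}
There are isomorphisms
\begin{align*}
H^i_c(\M_{1,n}(m))[\sgn]&\cong H^{i-n+1}_c(\M_{1,1}(m),\V_{n-1}),\\
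H^i(\M_{1,n}(m))[\sgn]&\cong H^{i-n+1}(\M_{1,1}(m),\V_{n-1}),
\end{align*}
compatible with the maps that forget supports. These groups vanish for $i<n$.
\end{prop}

\begin{proof}
Consider the smooth proper family $\sigma\colon\E^n/\E\to\M_{1,1}(m)$, on whose fibers $\sym_n$ acts. Taking the first marking as origin identifies $\M_{1,n}(m)$ with the open substack where all coordinates are distinct. Permuting the markings may move the origin, which changes the level structure by a translation. The translations form a divisible group, so by Proposition \ref{divisible} the isomorphism class of the level structure is unchanged. Hence the embedding is equivariant on coarse spaces. By Proposition \ref{collide} we may replace $\M_{1,n}(m)$ by $\E^n/\E$, compatibly with forgetting supports.

The fibers of $\sigma$ are proper, so Proposition \ref{group} gives $(R^q\sigma_*\Q)[\sgn]=0$ for $q\ne n-1$. Pullback to $\E^n$ followed by the K\"unneth projection used in that proposition defines a map $(R^{n-1}\sigma_*\Q)[\sgn]\to\V_{n-1}$, which is an isomorphism on stalks. The alternating parts of the Leray spectral sequences of $\sigma$, with and without supports, therefore have a single row, and this gives the compatible isomorphisms. They respect the Galois action and the mixed Hodge structure because the Leray spectral sequence does (see \cite{Sai90} for the latter).

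The vanishing reduces to $H^0(\M_{1,1}(m),\V_{n-1})=0$. On each component of $\M_{1,1}(m)$ the geometric monodromy group of $R^1\pi_*\Q$ is Zariski dense in $\SL_2$: over $\C$ it is $\Gamma(m)$, and in any characteristic density holds for a family with nonconstant $j$-invariant \cite[3.5.5]{Del80}. Since $n>1$, there are no invariants in $\Sym^{n-1}$.
\end{proof}

\subsection{Necklaces}

On the boundary we need only vanishing statements, so for the rest of this section we take $K$ algebraically closed. For a stable graph $\Gamma$ of genus one with $n$ legs, let $\M_\Gamma\subset\MM_{1,n}$ be the stratum of curves with dual graph $\Gamma$, and $\M_\Gamma(m)$ its reduced preimage in $\MM_{1,n}(m)$. Let $k_v$ be the number of legs at the vertex $v$. The subgroup $\sym_\Gamma=\prod_v\sym_{k_v}$ of $\sym_n$ preserves $\M_\Gamma(m)$, and for a single stratum $[\sgn]$ refers to this subgroup. A \emph{necklace} is a cycle of $r\ge1$ vertices of genus zero.

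\begin{prop}\label{necklace}
If $\Gamma$ is a necklace with $r$ vertices, then $H^i_c(\M_\Gamma(m))[\sgn]=0$ for $i>n-r$.
\end{prop}

\begin{proof}
Let $F_k\subset\Gm^k$ be the set of tuples with distinct entries. Then $\M_{0,k+2}=F_k/\Gm$ is open in $\Gm^k/\Gm$, and Propositions \ref{collide} and \ref{group} show that $H^i_c(\M_{0,k+2})$ has no $\sym_k$-alternating part for $i>k-1$. Stability gives $k_v\ge1$ for all $v$, and by the K\"unneth formula
\begin{equation}\label{product}
H^i_c\Big(\prod_v\M_{0,k_v+2}\Big)[\sgn]=0\qquad\text{for } i>\sum_v(k_v-1)=n-r.
\end{equation}

All pointed curves in the stratum have the same underlying curve $C$, a cycle of $r$ projective lines glued at $0$ and $\infty$. Every component is marked, so an isomorphism between two of these pointed curves is an automorphism of $C$ preserving each component. Such automorphisms form a group $\Gm^r\rtimes D$. Here $D$ is trivial if $r\ge3$, and is generated by simultaneous inversion on all components otherwise. The points of $\M_\Gamma(m)$ are thus the orbits of $\Gm^r\rtimes D$ on $L(C)\times\prod_vF_{k_v}$. By Proposition \ref{divisible} the torus acts trivially on the finite set $L(C)$, so they are also the orbits of $D$ on
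\[ W=L(C)\times\prod_v\M_{0,k_v+2}. \]

The resulting map $W\to\M_\Gamma(m)$ is a morphism: keep the cover of $C$ fixed, put the first marking of each component at $1$, and let the other markings move. On points it is $D$-invariant and $\sym_\Gamma$-equivariant, where $\sym_\Gamma$ acts trivially on $L(C)$. It is finite on coarse spaces, because its composite with $\M_\Gamma(m)\to\M_\Gamma$ is the usual finite gluing map on each component of $W$. So $W/D$ maps finitely and bijectively to the coarse space of $\M_\Gamma(m)$, and
\[ H^i_c(\M_\Gamma(m))[\sgn]\cong H^i_c(W)^D[\sgn]\subset H^i_c(W)[\sgn]. \]
Now apply \eqref{product}.
\end{proof}

\subsection{Rational tails}

\begin{prop}\label{tails}
If $\Gamma$ has at least one edge and is not a necklace, then $H^\bullet_c(\M_\Gamma(m))[\sgn]=0$.
\end{prop}

\begin{proof}
Disregarding legs, $\Gamma$ is either a tree with one vertex of genus one and at least two leaves, or a necklace with at least one tree attached. In both cases it has a leaf $v$ of genus zero, and $k=k_v\ge2$ by stability. Let $\Gamma'$ be obtained by deleting $v$ with its legs and turning the edge at $v$ into a leg.

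The component belonging to $v$, minus its node, is an affine line. Every $G$-torsor on $\A^1$ is trivial, as $|G|$ is invertible. By admissibility a level structure is then unramified on both branches at this node. It is therefore the same as a level structure on the rest of the curve, with a copy of the component attached at each point over the node. So the gluing morphism
\[ \M_{\Gamma'}(m)\times\M_{0,k+1}\to\M_\Gamma(m) \]
is bijective on points. It is finite on coarse spaces, both of which are finite over that of $\M_\Gamma=\M_{\Gamma'}\times\M_{0,k+1}$. It is also equivariant for $\sym_k$, acting on the second factor alone. Hence it suffices to show that $H^\bullet_c(\M_{0,k+1})$ has no $\sym_k$-alternating part.

The space $\M_{0,k+1}$ parametrizes $k$ distinct points of $\A^1$ up to translation and scaling. It is the complement of the hyperplanes $x_i=x_j$ in $\p(\A^k/\A^1)=\p^{k-2}$. The group $\sym_k$ acts trivially on the cohomology of this projective space, and $k\ge2$, so Proposition \ref{collide} completes the proof.
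\end{proof}

\section{The motive of cusp forms}

The \emph{parabolic cohomology} $H^1_!(\M_{1,1}(m),\V_{n-1})$ is the image of the map
\[ H^1_c(\M_{1,1}(m),\V_{n-1})\to H^1(\M_{1,1}(m),\V_{n-1}). \]

\begin{thm}[{\cite[Theorem 5.1]{Pet12}}]\label{main}
Let $m\ge1$ and $n>1$. Then $H^i(\MM_{1,n}(m))[\sgn]=0$ for $i\ne n$, and
\[ H^n(\MM_{1,n}(m))[\sgn]\cong H^1_!(\M_{1,1}(m),\V_{n-1}) \]
as Hodge structures and as $\ell$-adic Galois representations. In particular the alternating part of the cohomology is pure of weight $n$.
\end{thm}

\begin{proof}
Write $X=\MM_{1,n}(m)$, $U=\M_{1,n}(m)$ and $\partial=X\setminus U$. For $e\ge1$, the locus $Z_e$ of curves with exactly $e$ nodes is $\sym_n$-invariant. It is a disjoint union of open and closed pieces $\M_\Gamma(m)$, and an alternating class on $Z_e$ restricts to an $\sym_\Gamma$-alternating class on each piece. So $H^i_c(Z_e)[\sgn]=0$ for $i\ge n$, by Propositions \ref{necklace} and \ref{tails}. The long exact sequences of the filtration by number of nodes give
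\[ H^i(\partial)[\sgn]=0\qquad\text{for } i\ge n. \]

Now consider the natural maps
\[ H^i_c(U)[\sgn]\xrightarrow{\ \alpha_i\ }H^i(X)[\sgn]\xrightarrow{\ \beta_i\ }H^i(U)[\sgn]. \]
The vanishing on $\partial$ shows that $\alpha_i$ is surjective for $i\ge n$. Since $X$ is smooth and proper of dimension $n$, the map $\beta_i$ is Poincar\'e dual to $\alpha_{2n-i}$, and so it is injective for $i\le n$.

For $i<n$ the target of $\beta_i$ is zero by Proposition \ref{interior}. Hence $H^i(X)[\sgn]$ vanishes for $i<n$, and by duality for $i>n$. In degree $n$, the map $\alpha_n$ is surjective and $\beta_n$ is injective, so $\beta_n$ identifies $H^n(X)[\sgn]$ with the image of $\beta_n\alpha_n$. This composite is the map that forgets supports, and by Proposition \ref{interior} its image is the parabolic cohomology. Finally, $H^n(X)$ is pure of weight $n$ because $X$ is smooth and proper.
\end{proof}

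Suppose that $K$ contains a primitive $m$th root of unity, and fix one. Up to isomorphism, a connected $G$-torsor on an elliptic curve $E$ over $\overline K$ is the map $[m]\colon E\to E$ together with an isomorphism $G\cong E[m]$, and its automorphism group is $G$. So $\M_{1,1}(m)$ is a $G$-gerbe over the classical moduli stack of elliptic curves with full level $m$ structure. Let $\rho\colon\M^s_{1,1}(m)\to Y(m)$ be its restriction to the component $Y(m)$ of symplectic level structures. The closure of the preimage of $\M^s_{1,1}(m)$ in $\M_{1,n}(m)$ is a connected component $\MM^s_{1,n}(m)$ of $\MM_{1,n}(m)$, and it is $\sym_n$-invariant by the proof of Proposition \ref{interior}. As a smooth proper Deligne--Mumford stack with projective coarse space, it has a Chow motive with rational coefficients \cite{Toe00}.

\begin{thm}[{\cite[Theorem 5.2]{Pet12}}]
The alternating projector on $\MM^s_{1,n}(m)$ defines a Chow motive whose Betti and $\ell$-adic realizations are the groups $H^1_!(Y(m),\V_{n-1})$ attached to cusp forms of weight $n+1$ for $\Gamma(m)$.
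\end{thm}

\begin{proof}
The maps in the proof of Theorem \ref{main} respect the decomposition into components, so the realizations are $H^1_!(\M^s_{1,1}(m),\V_{n-1})$. The universal curve, and with it $\V_{n-1}$, is pulled back from $Y(m)$. Since $\rho$ is a gerbe for a finite group, $R\rho_!\Q=R\rho_*\Q=\Q$. By the projection formula $\rho^*$ is an isomorphism on $H^1_c$ and on $H^1$, and hence on $H^1_!$.
\end{proof}

\begin{rem}
In \cite[Theorem 5.1]{Pet12} the $\ell$-adic group is written on the compact curve $\MM_{1,1}(m)$. It is the same group. If $j$ is the inclusion of the open curve, parabolic cohomology equals $H^1(\MM_{1,1}(m),j_*\V_{n-1})$, and the Picard--Lefschetz formula identifies $j_*\V_{n-1}$ with $\Sym^{n-1}R^1\overline\pi_*\Q$ for the universal stable curve $\overline\pi$.
\end{rem}

\begin{rem}
The weights that serve as input in \cite{Pet12} can now be read off. By Theorem \ref{main} and the long exact sequence, $H^\bullet(\partial)[\sgn]$ is concentrated in degree $n-1$. There it is the Eisenstein cohomology, that is, the kernel of $H^1_c\to H^1$ for $\V_{n-1}$. Only the necklace with one vertex contributes in this degree. By the proof of Proposition \ref{necklace}, the Eisenstein cohomology is therefore a subquotient of a sum of copies of $H^{n-1}_c(\Gm^{n-1})$, after a finite extension of $K$, and so it has weight zero.
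\end{rem}

\begin{rem}
The proof of Theorem \ref{main} uses nothing about the finite group $G$ except that its order is invertible. With $G=\Z/m\Z$ it gives the variant for $\Gamma_1(m)$ indicated at the end of \cite{Pet12}.
\end{rem}

\end{document}
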